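\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\begin{document}

\title[On the positivity threshold of cotangent bundles]{On the positivity threshold of cotangent bundles of $K3^{[n]}$-type manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Anella--H\"oring constant $C_n$, which governs the pseudoeffectivity of twisted cotangent bundles of hyperk\"ahler manifolds of $K3^{[n]}$-type, in every dimension. We show that $nC_n$ converges to a critical value $16.25\ldots$ of a ratio of quasimodular forms. The intersection numbers involved are computed by passing to the affine plane.
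\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $X$ be a compact hyperk\"ahler manifold of $K3^{[n]}$-type, with Beauville--Bogomolov form $q$. Consider
\[
\pi\colon \p(\Omega_X)\rightarrow X
\]
and its tautological class $\zeta$. The negativity of $\Omega_X$ is measured by how large a K\"ahler class $\omega$ has to be for $\zeta+\pi^*\omega$ to be pseudoeffective. For K3 surfaces, this was studied by Gounelas and Ottem \cite{GO}. In higher dimensions, Anella and H\"oring showed that for very general $X$ the answer is a single number. By the Fujiki relations, there is a polynomial $V_n$ such that
\[
\int_{\p(\Omega_X)}(\zeta+\pi^*\omega)^{4n-1}=V_n(q(\omega)).
\]
Let $C_n$ be its largest real root.

\begin{theorem}[{\cite[Theorem 1.3, Propositions 4.1 and 4.2]{AH}}]\label{AH}
If $\omega$ is nef and big, and $q(\omega)\geq C_n$, then $\zeta+\pi^*\omega$ is pseudoeffective. If $X$ is very general and $\omega$ is K\"ahler, then
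\[
\zeta+\pi^*\omega \text{ is pseudoeffective}\iff \zeta+\pi^*\omega\text{ is nef}\iff q(\omega)\geq C_n.
\]
\end{theorem}

In \cite{AH}, the constant is computed for small $n$; for example, $C_1=8$ and $C_2=3+\sqrt{21/5}$. Its value in general was left open, as it requires all Segre classes of $X$. We solve this problem. Set $D=p\frac{d}{dp}$, and
\[
\psi(p)=\sum_{k\geq 0}p^{k(k+1)/2},\qquad
\tau(p)=\frac{\sum_{k\geq1}k^2\sigma_1(k)p^k}{2\,(D^2\log\psi)^2},
\]
where $\sigma_1(k)$ is the sum of the divisors of $k$.

\begin{theorem}\label{main}
Let $p_*$ be the smallest positive critical point of $\tau(p)$, and let $\tau_*=\tau(p_*)$. Then $16.16<\tau_*<16.35$, and
\[
\lim_{n\rightarrow\infty} n\,C_n=\tau_*.
\]
\end{theorem}

Numerically, $p_*\approx 0.134$ and $\tau_*\approx 16.257$. In particular, the threshold tends to zero. An ample divisor satisfies $q(H)\geq 2$, so Theorems \ref{AH} and \ref{main} have the following consequence.

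\begin{corollary}
For all sufficiently large $n$, and for every ample divisor $H$ on every manifold of $K3^{[n]}$-type, the class
\[
\zeta+\tfrac{3}{\sqrt n}\,\pi^*H
\]
is pseudoeffective.
\end{corollary}

According to \cite[Conjecture 1.2]{AH}, in each dimension there are only finitely many polarised families for which $\zeta+\pi^*H$ is not pseudoeffective. In large dimensions, there is therefore no such family of $K3^{[n]}$-type. Our argument does not give an explicit bound on $n$.

\subsection{Segre classes}
For each individual $n$, the constant is given by the next result. Let
\[
\varphi(p)=\sum_{k\in\BZ}(-1)^kp^{k^2},\qquad g(p)=-\tfrac12D\log\varphi=\sum_{k\geq1}\frac{kp^k}{1-p^{2k}}.
\]

\begin{theorem}\label{segre}
For all $n\geq 1$ and $\omega\in H^2(X,\BC)$, we have
\[
\int_X\frac{e^\omega}{c(T_X)}=[p^n]\ \frac{\varphi^8}{\psi^{8n}}\,e^{q(\omega)g/2}.
\]
Consequently, $C_n$ is the largest real root of
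\[
V_n(x)=\sum_{j=0}^n\frac{(4n-1)!}{j!\,(4n-1-2j)!}\Big(\frac x2\Big)^j\,[p^n]\,\frac{\varphi^8g^j}{\psi^{8n}}.
\]
\end{theorem}

The first cases are as follows.
\[
\begin{array}{c|l|l}
n&V_n(x)&C_n\\ \hline
1&3(x-8)&8\\
2&21(5x^2-30x+24)&5.04\ldots\\
3&330(21x^3-108x^2+120x-32)&3.71\ldots\\
4&315(2145x^4-10010x^3+12636x^2-5460x+712)&2.94\ldots
\end{array}
\]
The constant terms agree with the Chern numbers tabulated in \cite{EGL}. The table also suggests a question that we do not answer.

\begin{question}
Are all roots of $V_n$ real, and is the sequence $nC_n$ increasing?
\end{question}

\subsection{Methods}
The universality theorem of Ellingsrud, G\"ottsche and Lehn \cite{EGL} allows us to replace the K3 surface by $\BC^2$. There, the integral becomes a sum over partitions weighted by hook lengths. We need the first two terms of its logarithm in the equivariant parameter.

As in the work of Nekrasov and Okounkov \cite{NO}, we regard the hook weight as a two-body interaction added to the Plancherel measure. The two terms are then expressed through the Gromov--Witten theory of $\p^1$ in genus $0$ and $1$, determined in \cite{OP,DZ}. We show that they satisfy two ordinary differential equations in the width of the limit shape, Proposition \ref{ode}. These are of the kind found by Krein \cite{Kr} for convolution operators on a growing interval. For the Segre class, we solve them by gluing two slits into an elliptic curve. This construction goes back to Hoppe, and is used for the Chern class in \cite{KKN,NO}.

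Theorem \ref{main} does not follow formally from Theorem \ref{segre}, because the terms of $V_n(\tau/n)$ cancel exponentially. The upper bound for $C_n$ comes from steepest descent. One curve, constructed in Proposition \ref{barrier}, confines the descent paths for all $\tau>\tau_*$ at once. The lower bound is geometric. The limit of $\frac1n\log V_n(\tau/n)$ has a singularity at $\tau_*$ that cannot occur in the interior of the nef cone.

\subsection{Other characteristic classes}
Closed formulas for all $n$ were known for the Todd class \cite{EGL}, for the Fujiki constants of the individual Chern classes \cite{COT}, and for the top Chern character \cite{OSV}. The formula of Cao, Oberdieck and Toda \cite{COT} is the closest to Theorem \ref{segre}; it has $c(T_X)$ in place of $1/c(T_X)$. Segre classes involve all monomials in the Chern classes, and such monomials had been computed one dimension at a time; see \cite{EGL,BS}.

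\subsection{Conventions}
We write $[p^n]f$ for the coefficient of $p^n$ in $f$. The Hilbert scheme of $n$ points on a surface $S$ is $S^{[n]}$. For a line bundle $L$ on $S$, we set $L_n=c_1(L^{[n]})-c_1(\mathcal O^{[n]})$. If $S$ is a K3 surface, then $q(L_n)=L^2$. The hook length of a box $\square$ of a partition is $h_\square$.

\section{Preliminaries}

\subsection{Theta functions}
Let
\[
\theta_2=2p^{1/8}\psi,\quad \theta_3=\sum_{k\in\BZ}p^{k^2/2},\quad \theta_4=\sum_{k\in \BZ}(-1)^kp^{k^2/2},\quad \Theta_j=D\log\theta_j.
\]
We use the classical identities $\theta_3\theta_4=\varphi^2$,
\begin{equation}\label{jacobi}
\Theta_3-\Theta_4=\tfrac18\theta_2^4,\qquad \Theta_2+\Theta_3+\Theta_4=\tfrac18-3\sum_k\sigma_1(k)p^k,
\end{equation}
and Halphen's equations,
\begin{equation}\label{halphen}
D(\Theta_i+\Theta_j)=4\Theta_i\Theta_j,\qquad i\neq j.
\end{equation}
They imply
\begin{equation}\label{gtheta}
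g=-\tfrac14(\Theta_3+\Theta_4),\quad Dg=-\Theta_3\Theta_4,\quad -8\Theta_2\Theta_3\Theta_4=\sum_k k^2\sigma_1(k)p^k.
\end{equation}
If $p=e^{-2\pi^2/\sigma}$ and $r=e^{-\sigma}$, then Jacobi's imaginary transformation gives
\begin{equation}\label{dual}
p\,\psi(p)^8=\Big(\frac{\sigma}{4\pi}\Big)^4\varphi(r)^8,\qquad g(p)=\frac{\sigma(\sigma \mathsf e(r)-4)}{32\pi^2},
\end{equation}
where
\[
\mathsf e(r)=1+8\sum_{k\geq1}\frac{(-1)^{k-1}kr^k}{1-r^k}=1+8r-8r^2+\dots.
\]

\begin{lemma}\label{imag}
For $|p|\leq0.17$, the imaginary parts of $g(p)$ and $p$ have the same sign. Moreover, $g'>0$ on $[-0.17,0.17]$.
\end{lemma}

\begin{proof}
We have $g=p+2p^2+4p^3+\dots$, and the $k$-th coefficient is at most $2^{k-1}$. Hence, with $x=\Re p$,
\[
\frac{\Im g}{\Im p}\geq 1+4x+16x^2-4|p|^2-\sum_{k\geq4}k(0.34)^{k-1}\geq 0.75-0.12-0.27>0.
\]
The second claim follows by letting $\Im p\rightarrow0$.
\end{proof}

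\subsection{Hermite polynomials}\label{hermite}
Define
\[
H_n(x)=\sum_{j=0}^{2n-1}\frac{(4n-1)!}{j!\,(4n-1-2j)!}\Big(\frac{x}{2n}\Big)^j=\prod_{k=1}^{2n-1}(1+16xy_k^2).
\]
The numbers $4\sqrt n\,y_k$ are the positive zeros of the Hermite polynomial $\mathrm{He}_{4n-1}$. In particular, $0<y_k<1$. By the semicircle law for these zeros, $\frac1n\log H_n$ converges, locally uniformly on $\BC\setminus(-\infty,-\frac1{16}]$, to
\begin{align*}
h(x)&=\frac8\pi\int_0^1\log(1+16xy^2)\sqrt{1-y^2}\,dy\\
&=4\log\frac{1+\Delta}{2}+\frac{4}{1+\Delta}-2,\qquad \Delta=\sqrt{1+16x}.
\end{align*}
The function $\Re h$ is continuous on $\BC$. By Hartogs' lemma,
\begin{equation}\label{upper}
\tfrac1n\log|H_n|\leq\Re h+o(1)
\end{equation}
uniformly on compact subsets of $\BC$. We also note that
\begin{equation}\label{hprime}
xh'(x)=2\,\frac{\Delta-1}{\Delta+1}
\end{equation}
has positive derivative for $x>0$.

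\subsection{Stationary theory of $\p^1$}\label{P1}
For a partition $\lambda$, define $\mu_k=\mu_k(\lambda)$ by
\[
\sum_{k\geq0}\mu_kw^k=\hbar w\sum_{i\geq1}e^{\hbar w(\lambda_i-i+1/2)},
\]
so that $\mu_0=1$ and $\mu_1=0$. For $P(x)=\sum_k t_kx^k/k!$ with formal coefficients, set
\[
Z_P=\sum_\lambda\prod_{\square\in\lambda}\frac{Q}{(\hbar h_\square)^2}\cdot\exp\Big(\hbar^{-2}\sum_{k\geq0}t_k\mu_{k+2}\Big).
\]
By \cite{OP}, we have $\log Z_P=\sum_{j\geq 0}\hbar^{2j-2}\CF_j(P)$, where $\CF_j$ is the genus $j$ stationary descendent potential of $\p^1$.

Assume that $P$ is even. For a function $f(x)$, write
\[
f(v(z+z^{-1}))=\sum_{k\in\BZ}[f]_kz^k.
\]
Here $v=Q^{1/2}(1+\dots)$ is determined by
\begin{equation}\label{width}
\log(v^2/Q)=[P]_0.
\end{equation}
With all sums taken over $k\geq1$, define
\[
\langle f_1,f_2\rangle=\sum k[f_1]_k[f_2]_k,\qquad \alpha(f)=\sum_{k\text{ odd}}k[f]_k,\qquad\beta(f)=\sum_{k\text{ even}}k[f]_k,
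\]
and
\[
\nu(f)=[f]_0-\langle P,f\rangle,\qquad \rho=1-\beta(P).
\]

\begin{theorem}[\cite{DZ}]\label{DZ}
At an even $P$, we have
\begin{gather*}
\frac{\partial \CF_0}{\partial t_k}=\nu\Big(\frac{x^{k+2}}{(k+2)!}\Big),\qquad
\frac{\partial^2\CF_0}{\partial t_k\partial t_l}=\Big\langle\frac{x^{k+1}}{(k+1)!},\frac{x^{l+1}}{(l+1)!}\Big\rangle,\\
24\,\CF_1=-2\log\rho-\log(v^2/Q).
\end{gather*}
\end{theorem}

These are the standard formulas for the Frobenius manifold of $\p^1$; see also \cite{MN} for genus $0$. We recall the dictionary. Let $s$ be the variable of the unit class. The flat coordinates $b$ and $\log(v^2/Q)$ satisfy
\[
\log(v^2/Q)=[P(b+x)]_0,\qquad b=s+v[P(b+x)]_1.
\]
The second formula of Theorem \ref{DZ} is the two-point function of the dispersionless Toda hierarchy. The first follows from the two-point functions by the string equation. The third is
\[
24\,\CF_1=\log\big((\partial_sb)^2-4(\partial_sv)^2\big)-\log(v^2/Q),
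\]
since $b=0$, $\partial_sv=0$ and $\partial_sb=1/\rho$ when $P$ is even and $s=0$.

\section{Reduction to the affine plane}

Let $u(x)$ be an even power series with $u(0)=0$. Let $\mathsf M$ be the multiplicative class which assigns $\exp(u(iw)/2)$ to a Chern root $w$. The Chern roots of a symplectic bundle come in opposite pairs. Hence,
\begin{equation}\label{choice}
u(x)=-\log(1+x^2)\quad\text{gives}\quad\mathsf M(T_X)=1/c(T_X).
\end{equation}
Consider the equivariant series
\[
Z(Q;\epsilon_1,\epsilon_2)=\sum_{n\geq0}Q^n\int_{(\BC^2)^{[n]}}\mathsf M(T),
\]
where $\epsilon_1,\epsilon_2$ are the tangent weights of $\BC^2$. For $\epsilon_1=-\epsilon_2=i\hbar$, the tangent weights at a partition are $\pm i\hbar h_\square$, and therefore
\begin{equation}\label{hooksum}
Z(Q;i\hbar,-i\hbar)=\sum_\lambda\prod_{\square\in\lambda}\frac{Q\,e^{u(\hbar h_\square)}}{(\hbar h_\square)^2}.
\end{equation}

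\begin{proposition}\label{reduction}
We have
\[
\log Z(Q;i\hbar,-i\hbar)=\hbar^{-2}F_0(Q)+F_1(Q)+O(\hbar^2).
\]
Let $G=(Q\partial_Q)^2F_0$. For a line bundle $L$ on a K3 surface $S$,
\[
\sum_{n\geq0}Q^n\int_{S^{[n]}}e^{L_n}\mathsf M(T)=\exp\big(24F_1+\tfrac12L^2\,G\big).
\]
\end{proposition}

\begin{proof}
Fix $n$. By \cite[Theorem 4.2]{EGL}, for every smooth projective surface $S$, the coefficient of $Q^n$ in the logarithm of the left-hand side is
\[
A_1L^2+A_2LK_S+A_3K_S^2+A_4c_2(S),
\]
where the constants $A_i$ are universal.

Let $\ell_d(\epsilon_1,\epsilon_2)$ be the part of degree $d$ of $[Q^n]\log Z$. It is symmetric, and it vanishes for odd $d$. It is also a Laurent polynomial. Indeed, following \cite[Section 9.2]{Nes}, we can push forward along the proper morphism
\[
(\BC^2)^{[n]}\rightarrow \mathrm{Sym}^n\BC\times\mathrm{Sym}^n\BC,
\]
whose target is a vector space with weights $k\epsilon_1$ and $k\epsilon_2$, for $1\leq k\leq n$.

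Let $S$ be toric. Denote by $\epsilon^x$ the tangent weights at a fixed point $x$, and by $l_x$ the weight of $L$. Localisation gives
\begin{equation}\label{toric}
\sum_x\sum_{j\geq0}\ell_{-j}(\epsilon^x)\frac{(nl_x)^j}{j!}=A_1L^2+A_2LK_S+A_3K_S^2+A_4c_2(S).
\end{equation}

Take $\mathcal O(m)$ on $\p^2$, with weights $l_x=m(l+e_x)$. Here $l$ is a free parameter and the three $e_x$ are distinct. For $j\geq2$, the three polynomials $(l+e_x)^j$ in $l$ are linearly independent. Comparing the powers of $m$ in \eqref{toric}, we obtain
\[
\ell_{-j}=0\ \text{ for } j>2,\qquad \ell_{-2}=\frac{2A_1}{n^2\epsilon_1\epsilon_2}.
\]

Next, let $\delta=\ell_0-A_4-A_3(\epsilon_1+\epsilon_2)^2/\epsilon_1\epsilon_2$. By \eqref{toric}, the sum of $\delta$ over the fixed points of any toric surface is zero. Blowing up a fixed point shows that
\[
\delta(1,y)-\delta(1,y-1)=\delta(1-y,y).
\]
The right-hand side is bounded as $y\rightarrow\infty$. Hence the Laurent polynomial $\delta(1,y)$ has degree at most one, and $\delta$ is a combination of $1$ and $(\epsilon_1+\epsilon_2)^2/\epsilon_1\epsilon_2$. Summing over $\p^2$ and over $\p^1\times\p^1$ gives $\delta=0$. Thus $[Q^n]G=2A_1$ and $[Q^n]F_1=A_4$.
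\end{proof}

\section{Hook sums}

\subsection{Trees and loops}
We express $F_0$ and $F_1$ using Theorem \ref{DZ}. The hook lengths are related to the $\mu_k$ by the identity
\[
\Big(\sum_k\mu_kw^k\Big)\Big(\sum_l\mu_l(-w)^l\Big)=\Big(\frac{\hbar w/2}{\sinh(\hbar w/2)}\Big)^2+2\hbar^2w^2\sum_{\square\in\lambda}\cosh(\hbar h_\square w);
\]
see \cite[Theorem 13.5]{CMZ}. Let $\Gamma''=u$, with $\Gamma=O(x^4)$. Up to a term $O(\hbar^2)$ that does not depend on $\lambda$,
\[
\sum_\square u(\hbar h_\square)=\frac1{2\hbar^2}\sum_{k,l\geq0}(-1)^l\,\Gamma^{(k+l)}(0)\,\mu_k\mu_l.
\]
Substitute $\hbar^2\partial/\partial t_k$ for $\mu_{k+2}$ in the right-hand side. Applying its exponential to $Z_P$ and setting $P=0$, we recover \eqref{hooksum}, up to a factor $1+O(\hbar^2)$.

We treat the coefficients of $u$ as formal variables and apply Wick's theorem. The series $F_0$ is the sum over trees. It is a critical value, attained at the even series $P$ which solves
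\begin{equation}\label{selfconsistent}
P(x)=\nu\big(u(x-\cdot)\big).
\end{equation}
The series $F_1$ is the sum over trees with one vertex of genus $1$ and over graphs with one loop. Since $\partial_x\partial_y\Gamma(x-y)=-u(x-y)$, the Hessian in Theorem \ref{DZ} shows that the loops contribute $-\frac12\log\det(1+U)$. Here
\[
(Uf)(x)=\langle u(x-\cdot),f\rangle
\]
acts on polynomials modulo constants. Using $Q\partial_Q\CF_0=\partial\CF_0/\partial t_0$, we obtain
\begin{equation}\label{wick}
Q\partial_QF_0=\tfrac12\nu(x^2),\qquad 24F_1=-2\log\rho-\log\frac{v^2}{Q}-12\log\det(1+U).
\end{equation}

\subsection{Differential equations}
We now take $v$ as the independent variable. In this subsection, a prime denotes $d/dv$, and a dot denotes $v\,d/dv$.

\begin{proposition}\label{ode}
Let $T=\log Q$. Then
\[
T'G'=4,\qquad \big(24F_1-T+\log T'\big)''=3\,(T''/T')^2.
\]
\end{proposition}

\begin{proof}
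We regard all functions of $x$ as functions of $\xi=x/v=z+z^{-1}$, and differentiate in $v$ at fixed $\xi$. Modulo any power of $v$, they are polynomials in $\xi$, and $U$ has finite rank. Let $\partial=\partial_\xi$ and $E=\xi\partial$. On the basis $z^k+z^{-k}$, one checks that
\begin{equation}\label{adjoint}
\begin{gathered}
\langle\partial f_1,f_2\rangle+\langle f_1,\partial f_2\rangle=\alpha(f_1)\beta(f_2)+\beta(f_1)\alpha(f_2),\\
\langle Ef_1,f_2\rangle+\langle f_1,Ef_2\rangle=2\alpha(f_1)\alpha(f_2)+2\beta(f_1)\beta(f_2),\\
[\partial f]_0=\alpha(f),\quad [Ef]_0=2\beta(f),\quad \alpha E=\alpha+2\beta\partial,\quad\beta E=2\alpha\partial.
\end{gathered}
\end{equation}

Let $m$, $U\alpha$ and $U\beta$ be obtained by applying $[\,\cdot\,]_0$, $\alpha$ and $\beta$ to the second variable of the kernel $u(v(\xi_1-\xi_2))$. Set
\[
R=(1+U)^{-1},\quad \ba=RU\alpha,\quad\bb=RU\beta,\quad a=\alpha(\ba),\quad b=\beta(\bb).
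\]
The function $\ba$ is odd, and $\bb$ is even. Equations \eqref{width} and \eqref{selfconsistent} become
\[
P=Rm\ \text{ modulo constants},\qquad T=\log v^2-[m]_0+\langle m,P\rangle.
\]

The kernel is annihilated by $\partial_1+\partial_2$, and its dot derivative is given by $E_1+E_2$. By \eqref{adjoint},
\begin{align*}
[\partial,U]f&=-\beta(f)U\alpha-\alpha(f)U\beta,\\
\dot Uf&=[E,U]f+2\alpha(f)U\alpha+2\beta(f)U\beta.
\end{align*}
Consequently, for $f=Rf_0$,
\begin{equation}\label{rule}
\begin{aligned}
\partial f&=R\partial f_0+\beta(f)\ba+\alpha(f)\bb,\\
\dot f&=Ef+R(\dot f_0-Ef_0)-2\alpha(f)\ba-2\beta(f)\bb.
\end{aligned}
\end{equation}
We apply this rule three times.

\emph{The function $f_0=m$.} We have $\partial m=-U\alpha$, $\dot m-Em=2U\beta$, and $([m]_0)^{\textstyle\cdot}=4\beta(m)$. Hence,
\[
\partial P=-\rho\,\ba,\qquad\dot P=EP+2\rho\,\bb.
\]
Using \eqref{adjoint} and $\langle m,\bb\rangle=\langle P,U\beta\rangle=\beta(m)-\beta(P)$, we get
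\begin{equation}\label{Tdot}
\dot\rho=2(a-b)\rho,\qquad \dot T=2\rho^2.
\end{equation}

\emph{The function $f_0=\xi^2$.} Let $f=R\xi^2$ and $N=Q\partial_QF_0=v^2(1-\frac12\langle P,\xi^2\rangle)$. Since $\langle\bb,\xi^2\rangle=2-\beta(f)$, the formula for $\dot P$ gives $\dot N=v^2\rho\,\beta(f)$. Hence $G=v^2\beta(f)/(2\rho)$. By \eqref{rule},
\[
\partial f=2R\xi+\beta(f)\ba,\qquad\dot f=Ef-2f-2\beta(f)\bb,
\]
so that
\[
\beta(\dot f)=4\alpha(R\xi)+2(a-b-1)\beta(f).
\]
Moreover,
\[
\alpha(R\xi)=1-\langle\ba,\xi\rangle=1+\langle\partial P,\xi\rangle/\rho=1+\beta(P)/\rho=1/\rho.
\]
It follows that $\dot G=2v^2/\rho^2$. Together with \eqref{Tdot}, this is the first equation.

\emph{The functions $f_0=U\alpha$ and $f_0=U\beta$.} For these, $\dot f_0-Ef_0$ equals $U\alpha-2\partial U\beta$ and $-2\partial U\alpha$, respectively. By \eqref{rule},
\[
\dot\ba=E\ba+\ba-2\partial\bb+2(b-a)\ba,\qquad \dot\bb=E\bb-2\partial\ba+2(a-b)\bb.
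\]
Applying $\alpha$ to the first identity and $\beta$ to the second, we obtain
\[
\dot a+\dot b=2a-2(a-b)^2.
\]
Since $R$ commutes with $U$, the dot derivative of $\log\det(1+U)$ is $\operatorname{tr}(R\dot U)=2(a+b)$. By \eqref{wick} and \eqref{Tdot},
\[
24F_1-T+\log T'=\log2-3\log v-12\log\det(1+U).
\]
The second derivative of this function is
\[
\frac{3-24(a-b)+48(a-b)^2}{v^2}=3\Big(\frac{4(a-b)-1}{v}\Big)^2=3\Big(\frac{T''}{T'}\Big)^2.\qedhere
\]
\end{proof}

\subsection{The elliptic curve}
From now on, $u=-\log(1+x^2)$. For small $v>0$, the kernel of $U$ is holomorphic and of size $O(v^2)$ for $\frac12\leq|z_1|,|z_2|\leq2$. The series defining $P$ and $T$ therefore converge. The functional $\nu$ is then a measure of mass one on $[-2v,2v]$.

\begin{proposition}\label{curve}
Define $p$ by $Q=p\,\psi(p)^8$. Then $4(Dv)^2=-8\Theta_2\Theta_3\Theta_4$.
\end{proposition}

\begin{proof}
Let $Y(x)=\exp\nu(\log(x-\cdot))$. For $x=v(z+z^{-1})$ with $|z|>1$, we have
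\[
Y=vz\exp\Big(\sum_{k\geq1}[P]_kz^{-k}\Big),
\]
which continues across $|z|=1$. By \eqref{width} and \eqref{selfconsistent},
\begin{equation}\label{RH}
Y|_z\cdot Y|_{1/z}=Qe^{P(x)}=\frac{Q}{Y(x+i)Y(x-i)}.
\end{equation}

Cut the sphere along the two slits $\pm\frac i2+[-2v,2v]$. Near them, write $x=\pm\frac i2+v(z_\pm+z_\pm^{-1})$, and glue by $z_-=1/z_+$. The result is an elliptic curve $\Sigma$. The differential $dx$ extends to $\Sigma$. It has a double pole at $\infty$ and simple zeros at $z_+=\pm1$. Its period along the seam is $0$, and its period along a transversal cycle is $\pm i$.

Write $\Sigma=\BC/(2\pi i\BZ+\BZ\log p)$ with $|p|<1$, so that $\infty$ is $w=0$ and the seam corresponds to $2\pi i$. We will see that this $p$ is the one in the statement. As $v\rightarrow0$, the seam lies in annuli of unbounded modulus, so $p\rightarrow0$. Let
\[
\vartheta(w)=\sum_{k\in\BZ}(-1)^kp^{(k+1/2)^2/2}e^{(k+1/2)w},\qquad W=(\log\vartheta)''.
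\]
Comparing poles and periods gives $x=\pm i\vartheta'/\vartheta+\mathrm{const}$. We have $D\vartheta=\frac12\vartheta''$. Hence $W=-\wp+\mathrm{const}$ takes the values $2\Theta_j$ at the half-periods, and
\begin{equation}\label{cubic}
(W')^2=-4\prod_{j=2}^4(W-2\Theta_j).
\end{equation}

By \eqref{RH}, the function $\mathcal Y=Y(x+\frac i2)Y(x-\frac i2)$ continues to $Q/\mathcal Y$ across the seam. Thus $f=\mathcal Y+Q/\mathcal Y$ is meromorphic on $\Sigma$. Its only pole is at $\infty$, where $f\sim x^2\sim-w^{-2}$. Hence $f=W+\mathrm{const}$. The functions
\[
f\mp2\sqrt Q=(\mathcal Y\mp\sqrt Q)^2/\mathcal Y
\]
have zeros of even order. So $\pm2\sqrt Q$ are the values of $f$ at two half-periods, and $4Q=(\Theta_j-\Theta_k)^2$ for some $j\neq k$. Since $Q$ tends to zero with $p$, we must have $\{j,k\}=\{3,4\}$. By \eqref{jacobi}, $Q=\theta_2^8/256=p\psi^8$.

Finally, let $\pm w_0$ be the zeros of $W$. They are the endpoints of the slits, so $2(\vartheta'/\vartheta)(w_0)=\pm4iv$ modulo $\BZ$. We also have
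\[
D(\vartheta'/\vartheta)=\tfrac12W'+W\vartheta'/\vartheta.
\]
Therefore $16(Dv)^2=-W'(w_0)^2$, and \eqref{cubic} finishes the proof.
\end{proof}

\begin{corollary}\label{solution}
For $Q=p\,\psi(p)^8$, we have
\[
G=g(p),\qquad e^{24F_1}=\frac{\varphi(p)^8}{D\log Q}.
\]
\end{corollary}

\begin{proof}
We have $DT=8\Theta_2$. By Propositions \ref{ode} and \ref{curve},
\[
DG=4(Dv)^2/DT=-\Theta_3\Theta_4.
\]
The first claim follows from \eqref{gtheta}.

Two solutions $F_1$ of the second equation of Proposition \ref{ode} differ by an affine function of $v$. Hence there is only one solution in $Q\,\BC[[Q]]$, and it is enough to check the stated formula. Put
\[
s=\Theta_3+\Theta_4,\quad x=\Theta_3\Theta_4/\Theta_2,\quad y=s^2/x,\quad d=4\Theta_2+x-y.
\]
Equations \eqref{halphen} give
\[
D\Theta_2=2\Theta_2(s-x),\quad Ds=4\Theta_2x,\quad Dx=2xd,\quad Dy=8\Theta_2s-2yd.
\]
It follows that
\[
M:=D\log(Dv)=2s+4\Theta_2-x-y,\qquad D\log T'=-d.
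\]
For the stated $F_1$, the function $\Lambda=24F_1-T+\log T'$ satisfies
\[
D\Lambda=4s-8\Theta_2-M=2s-12\Theta_2+x+y.
\]
Using $xy=s^2$, we obtain
\[
(D-M)D\Lambda=48\Theta_2^2+24\Theta_2(x-y)+3(x-y)^2=3d^2.
\]
This is the required equation multiplied by $(Dv)^2$.
\end{proof}

\section{The phase function}

\subsection{Overview}
The exponential growth of $V_n(\tau/n)$ will be governed by
\[
\Phi_\tau(p)=h(\tau g(p))-\log(p\,\psi(p)^8).
\]
We study it in the variables $\sigma$ and $r$ of \eqref{dual}, with $\kappa=\tau/(2\pi^2)$. Up to a real constant,
\begin{equation}\label{phase}
\begin{gathered}
\Phi_\tau=\Psi(\sigma,\mathsf e(r))-8\log\varphi(r),\\
\Psi(\sigma,\mathsf e)=4\log\frac{1+\Delta}{\sigma}+\frac4{1+\Delta},\qquad\Delta^2=1+\kappa\sigma(\sigma \mathsf e-4).
\end{gathered}
\end{equation}
In this section, a prime denotes $d/d\sigma$.

\begin{proposition}\label{barrier}
There exist $\sigma_*\in[9.6,10]$ and $\kappa_*\in[0.819,0.828]$ such that, for $\tau_*=2\pi^2\kappa_*$, the following holds.
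\begin{enumerate}
\item At $\sigma_*$, we have $\Phi_{\tau_*}'=\Phi_{\tau_*}''=0$ and $\Phi_{\tau_*}'''<0$.
\item $\Im\Phi_{\tau_*}>0$ at $\sigma_*+iy$ for $0<y\leq\pi$.
\item $\Im\Phi_{\tau_*}>0$ at $x+i\pi$ for $\pi\leq x\leq\sigma_*$.
\end{enumerate}
\end{proposition}

The number $\tau_*$ is identified with that of Theorem \ref{main} in Section \ref{saddles}.

\subsection{Decomposition of the phase}
In this subsection and the next, we assume $\kappa\in[0.819,0.828]$. Unless stated otherwise, $\Delta$ is taken at $\mathsf e=1$. Expanding \eqref{phase} in $r$, we write
\[
\Phi_\tau=\Psi_0+rC+\mathcal R,\qquad \Psi_0=\Psi(\sigma,1),\quad C=16+16\kappa k^2,\quad k=\frac{\sigma}{1+\Delta}.
\]

\subsubsection{The term $\Psi_0$}
The branch $\Delta\sim\sqrt\kappa\,\sigma$ is holomorphic away from the segment
\[
I=\big\{s:|s-2|\leq\sqrt{4-1/\kappa}\,\big\}\subset(0,4).
\]
On the upper side of $I$, we have $\Delta=i\eta(s)$ with $\eta\geq0$. The only zero of $1+\Delta$ is $\sigma=0$, where $1+\Delta\sim2\kappa\sigma$. Cauchy's formula gives
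\begin{equation}\label{stieltjes}
\Psi_0=2\log\kappa+\frac{2}{\kappa\sigma}-\int_I\frac{d\mu(s)}{\sigma-s},\qquad d\mu=\frac4\pi\Big(\arctan \eta-\frac \eta{1+\eta^2}\Big)ds.
\end{equation}
The density of $\mu$ is a non-negative decreasing function of $|s-2|$. Hence, after normalisation, $\mu$ has mean $2$ and variance at most $(4-1/\kappa)/3<1$. Expanding at infinity, we find that its mass is $\frac2\kappa(2\sqrt\kappa-1)^2$.

Direct differentiation gives
\begin{equation}\label{psiprime}
\Psi_0'=\ell J,\qquad \ell=\frac2{1-\kappa}-\sigma,\quad J=\frac{8\kappa(1-\kappa)}{(1+\Delta)^2(\kappa\sigma-1+\Delta)}.
\end{equation}
We set
\[
\gamma=-\frac{J'}{J}=\frac{2\Delta'}{1+\Delta}+\frac{\kappa+\Delta'}{\kappa\sigma-1+\Delta}.
\]

\subsubsection{The term $rC$}
The function $k=(\Delta-1)/(\kappa(\sigma-4))$ is holomorphic away from $I$, and $\Im k\leq0$ on the upper side of $I$. So $k-\kappa^{-1/2}$ is the Cauchy transform of a positive measure on $I$. In particular, for $\Re\sigma>4$, we have $|k(\sigma)|\leq k(\Re\sigma)$ and
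\begin{equation}\label{laplace}
rC=\int_{[1,\infty)} e^{-\sigma t}\,d\mu_1(t),
\end{equation}
where $\mu_1$ is a positive measure. For real $\sigma>4$, we also have $0\leq k''\leq-2k'/(\sigma-4)$.

\subsubsection{The term $\mathcal R$}
For $\Re\sigma\geq8.6$, we have $|k|\leq1.27$ and $|\Delta|\geq5.77$. Hence,
\[
|\partial_{\mathsf e}\Psi|=\Big|\frac{2\kappa\sigma^2}{(1+\Delta)^2}\Big|\leq2.7,\qquad|\partial_{\mathsf e}^2\Psi|=\Big|\frac{2\kappa^2\sigma^4}{\Delta(1+\Delta)^3}\Big|\leq4.3,
\]
and these bounds persist for $|\mathsf e-1|\leq8.1|r|<0.0015$. Since $-8\log\varphi(r)=16r+16r^2+\dots$, Taylor's formula gives $|\mathcal R|\leq200|r|^2$. By Cauchy's estimate on discs of radius one,
\begin{equation}\label{remainder}
|\mathcal R^{(j)}|\leq0.101\,j!\,|r|\qquad\text{for }\Re\sigma\geq9.6.
\end{equation}

\subsubsection{Bounds on the real axis}
Let $\sigma\in[9.6,10]$. The functions $\Delta$, $\Delta'$, $k$ and $J$ are monotone in each of $\sigma$ and $\kappa$. Their values at the corners give
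\begin{gather*}
6.710\leq\Delta\leq7.120,\qquad0.925\leq\Delta'\leq0.933,\\
1.231\leq k\leq1.246,\qquad1.19\leq10^3J\leq1.48.
\end{gather*}
We substitute these in the formula for $\gamma$, and in
\[
\Delta''=-\frac{\kappa(4\kappa-1)}{\Delta^3},\qquad k'=-\frac{2\kappa\sigma-1-\Delta}{\Delta(1+\Delta)^2}.
\]
The result is
\begin{gather*}
0.348\leq\gamma\leq0.372,\qquad0<-\gamma'\leq0.049,\\
36.35\leq C-C'\leq37.35,\qquad0.5\leq C''-C'\leq1.02.
\end{gather*}
Define $B=-(rC+\mathcal R)'$ and $\lambda=-B'/B$. By \eqref{remainder},
\[
36.2\,r\leq B\leq37.5\,r,\qquad1.005\leq\lambda\leq1.037.
\]
In particular, $12/(\kappa\sigma^4)\geq0.6B$.

\subsection{Proof of Proposition \ref{barrier}}

\subsubsection{The critical point}
By \eqref{psiprime}, the equations $\Phi_\tau'=\Phi_\tau''=0$ are equivalent to
\[
\ell J-B=0,\qquad1/\ell+\gamma-\lambda=0.
\]
Use $(\sigma,\ell)\in[9.6,10]\times[1.45,1.6]$ as coordinates. On this rectangle, $\kappa=1-2/(\sigma+\ell)$ lies in $[0.819,0.828]$. By the bounds above, the first expression is negative for $\sigma=9.6$ and positive for $\sigma=10$. The second is positive for $\ell=1.45$ and negative for $\ell=1.6$. The Poincar\'e--Miranda theorem gives a common zero $(\sigma_*,\kappa_*)$. At this point,
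\[
\Psi_0'=B,\qquad\Psi_0'''=(2\gamma\lambda-\gamma^2-\gamma')B\leq0.685B.
\]

\subsubsection{The vertical segment}
Let $0<y\leq\pi$. For a function $f$, write
\[
\mathcal E(f)=\Im f(\sigma_*+iy)-yf'(\sigma_*).
\]
Then $\Im\Phi_{\tau_*}(\sigma_*+iy)=\mathcal E(\Psi_0)+\mathcal E(rC)+\mathcal E(\mathcal R)$. We estimate the three terms, with all real quantities evaluated at $\sigma=\sigma_*$.

By \eqref{stieltjes},
\[
-\frac{\mathcal E(\Psi_0)}{y^3}=\int_I\frac{w(s)\,d\mu(s)}{(\sigma-s)^4}-\frac{2w(0)}{\kappa\sigma^4},\qquad w(s)=\frac{(\sigma-s)^2}{(\sigma-s)^2+y^2}.
\]
On $I$, the function $w$ is decreasing and concave, while $(\sigma-s)^{-4}$ is increasing. By the inequalities of Chebyshev and Jensen, replacing $w(s)$ by $w(2)$ increases the integral. Moreover,
\[
w(2)\leq1-0.0135y^2,\qquad w(0)-w(2)\geq0.0044y^2.
\]
Therefore,
\begin{equation}\label{first}
-\frac{6\,\mathcal E(\Psi_0)}{y^3}\leq w(2)\Psi_0'''-(w(0)-w(2))\frac{12}{\kappa\sigma^4}\leq(0.685-0.0118y^2)B.
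\end{equation}

For $t\geq1$, we have
\[
1-\frac{\sin ty}{ty}\geq\Big(1-\frac{\sin y}{y}\Big)\Big(1-\frac{t-1}6\Big).
\]
Indeed, if $ty\leq2\pi$, this holds without the last factor. Otherwise $t>2$, and the left-hand side exceeds $5/6$. By \eqref{laplace},
\[
\mathcal E(rC)\geq(y-\sin y)\,r\big(C-C'-\tfrac16(C''-C')\big)\geq0.99B(y-\sin y).
\]
The first four terms of the alternating Taylor series show that $6(y-\sin y)\geq y^3(0.9-0.03y^2)$ on $[0,\pi]$.

Finally, \eqref{remainder} gives $6|\mathcal E(\mathcal R)|\leq0.017By^3$. Adding the three estimates, we obtain
\[
\Im\Phi_{\tau_*}(\sigma_*+iy)\geq\tfrac16By^3\,(0.189-0.018y^2)>0.
\]
This proves (2). Letting $y\rightarrow0$ completes the proof of (1).

\subsubsection{The horizontal segment}
We first show that $\Im\Psi_0>0$ at $\sigma=x+i\pi$. By \eqref{stieltjes}, this means that
\begin{equation}\label{horizontal}
\int_I\frac{d\mu(s)}{1-\chi(s)}>\frac2\kappa,\qquad\chi(s)=\frac{s(2x-s)}{x^2+\pi^2}.
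\end{equation}
For $x=\sigma_*$, it follows from \eqref{first}, because $\frac{\pi^2}{6}(0.685-0.0118\pi^2)<1$. For $x\geq6$ and $s\in I$, the function $\chi(s)$ decreases in $x$. Hence \eqref{horizontal} holds on $[6,\sigma_*]$. For $\pi\leq x\leq6$, the mean of $\chi$ is at least
\[
\frac{4x-5}{x^2+\pi^2}\geq0.38.
\]
In this range, \eqref{horizontal} follows from Jensen's inequality and $(2\sqrt\kappa-1)^2>0.65$.

On the segment, $r=-e^{-x}$. So $\varphi(r)>0$, and $\mathsf e(r)$ is real and less than $1$. Let $\mathsf e$ decrease from $1$ to $\mathsf e(r)$ in \eqref{phase}. We have $\Im\Delta^2\geq0$ at $\mathsf e(r)$ by Lemma \ref{imag}, and $\Im\Delta^2$ increases with $\mathsf e$. Hence $\Delta$ stays in the closed first quadrant. As long as $\Im\Psi>0$, we therefore have
\[
0<\arg\frac{1+\Delta}{\sigma}<\frac\pi2,\qquad\text{and so}\qquad\partial_{\mathsf e}\Im\Psi=\Im\frac{2\kappa\sigma^2}{(1+\Delta)^2}<0.
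\]
Thus $\Im\Psi$ increases as $\mathsf e$ decreases, and it remains positive. This proves (3). \qed

\subsection{Saddle points}\label{saddles}
Let $p_*=e^{-2\pi^2/\sigma_*}$. Let $\CD$ be the image in the $p$-plane of
\[
\{\sigma: 0<\Re\sigma<\sigma_*,\ \ 0<\Im\sigma<\pi,\ \ |\sigma-i\pi|>\pi\}.
\]
It is a Jordan domain in the upper half of the disc $|p|<0.17$. Its boundary consists of the real segment $[-e^{-\pi},p_*]$ and an arc $\mathcal B$. The arc is the image of the two segments in Proposition \ref{barrier}. By Lemma \ref{imag}, the function $\Phi_\tau$ is holomorphic on $\CD$ and continuous on $\overline{\CD}\setminus\{0\}$. The integral formula for $h$ shows that $\Im\Phi_\tau$ is non-decreasing in $\tau$. Hence,
\begin{equation}\label{positive}
\Im\Phi_\tau>0\ \text{ on }\mathcal B\qquad\text{for all }\tau\geq\tau_*.
\end{equation}

\begin{lemma}\label{unique}
For $\tau>\tau_*$, the function $\Phi_\tau$ has exactly one critical point $p_\tau$ in $(0,p_*]$, and it is a non-degenerate minimum. The point $p_\tau$ tends to $p_*$ as $\tau\rightarrow\tau_*$, and to $0$ as $\tau\rightarrow\infty$.
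\end{lemma}

\begin{proof}
Let $\tau\geq\tau_*$. The harmonic function $\Im\Phi_\tau$ is bounded on $\CD$ and vanishes on $(0,p_*]$. It is negative in $\CD$ near $0$. As $p$ moves from $0$ to $-e^{-\pi}$, it is non-decreasing, starts at $-\pi$, and passes through zero exactly once.

By \eqref{positive}, the boundary points where $\Im\Phi_\tau>0$ thus form one arc, and so do those where $\Im\Phi_\tau<0$. By the maximum principle, the subsets $\{\Im\Phi_\tau>0\}$ and $\{\Im\Phi_\tau<0\}$ of $\CD$ are both connected.

Follow the sign of $\Im\Phi_\tau$ just above $(0,p_*)$, from left to right. By the Jordan curve theorem, it can never pass from positive to negative. Away from the critical points, this sign is that of $d\Phi_\tau/dp$. Above a zero of order $j$ of the derivative, there are $j+1$ sectors of alternating signs. Hence the derivative has at most one zero in $(0,p_*)$. Such a zero is simple, and the sign changes there from negative to positive.

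For $\tau=\tau_*$, the derivative is negative just to the left of $p_*$, by Proposition \ref{barrier}(1). So it is negative on all of $(0,p_*)$. By \eqref{hprime}, the derivative is strictly increasing in $\tau$. For $\tau>\tau_*$, it is therefore positive at $p_*$. This gives the existence of $p_\tau$ and the first limit. For the second, note that $D\Phi_\tau\rightarrow D\log(g^2/p\psi^8)$ as $\tau\rightarrow\infty$, and that this limit is positive for small $p>0$.
\end{proof}

By \eqref{gtheta} and \eqref{hprime}, the equation $D\Phi_\tau=0$ reads
\[
\frac{\Delta-1}{\Delta+1}=\frac{\Theta_2(\Theta_3+\Theta_4)}{\Theta_3\Theta_4},\qquad\Delta^2=1-4\tau(\Theta_3+\Theta_4).
\]
Solving for $\tau$ and using \eqref{halphen}, we obtain
\[
\tau=-\frac{4\Theta_2\Theta_3\Theta_4}{(D\Theta_2)^2}=\tau(p).
\]
By Lemma \ref{unique}, the function $\tau(p)$ has no critical points in $(0,p_*)$. By Proposition \ref{barrier}(1), it has one at $p_*$. Hence $p_*$ and $\tau_*$ are the numbers in Theorem \ref{main}. The bounds on $\kappa_*$ give $16.16<\tau_*<16.35$.

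\begin{lemma}\label{contour}
For $\tau>\tau_*$, there is a closed contour in the unit disc with the following properties. It winds once around $0$, it is a vertical segment near $p_\tau$, and $\Re\Phi_\tau<\Phi_\tau(p_\tau)$ at all of its other points.
\end{lemma}

\begin{proof}
An arc on which $\Phi_\tau$ is real and decreasing leaves $p_\tau$ vertically into $\CD$. Choose a point $p_1$ on it close to $p_\tau$. Let $K$ be the connected component of $p_1$ in
\[
\{p\in\overline{\CD}\setminus\{0\}:\Im\Phi_\tau=0,\ \Re\Phi_\tau\leq\Phi_\tau(p_1)\}.
\]
It is compact, since $\Re\Phi_\tau\rightarrow+\infty$ at $0$.

Consider a point where $\Re\Phi_\tau$ attains its minimum on $K$. It does not lie in $\CD$, by the local normal form of a holomorphic function. It does not lie on $\mathcal B$, by \eqref{positive}. It does not lie on $(0,p_*]$, by Lemma \ref{unique}. So it lies on the negative axis.

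Hence $p_1$ can be joined to the negative axis by a path in $\overline{\CD}$ on which $\Re\Phi_\tau<\Phi_\tau(p_\tau)$. We attach this path to a short vertical segment at $p_\tau$, and add the complex conjugate.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{segre}}

\subsection{Proof of Theorem \ref{segre}}
By the Fujiki relations, $\int_Xe^\omega/c(T_X)$ is a polynomial in $q(\omega)$ that depends only on $n$. It is therefore enough to take $X=S^{[n]}$ and $\omega=L_n$. By \eqref{choice}, Proposition \ref{reduction} and Corollary \ref{solution}, the integral equals
\[
\operatorname*{Res}_{Q=0}\frac{\varphi^8\,e^{L^2g/2}}{D\log Q}\,\frac{dQ}{Q^{n+1}}=\operatorname*{Res}_{p=0}\frac{\varphi^8\,e^{L^2g/2}}{\psi^{8n}}\,\frac{dp}{p^{n+1}}.
\]
The odd Chern classes of $X$ vanish, so $\sum_j\pi_*\zeta^{j}=1/c(T_X)$. Expanding $(\zeta+\pi^*\omega)^{4n-1}$ gives the formula for $V_n$. \qed

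\subsection{The upper bound}
Theorem \ref{segre} can be written as
\begin{equation}\label{integral}
V_n(\tau/n)=\frac1{2\pi i}\oint\varphi^8\,\frac{H_n(\tau g)}{(p\psi^8)^n}\,\frac{dp}p.
\end{equation}
The integrand is holomorphic on the punctured unit disc.

\begin{proposition}\label{asymptotics}
Let $\varepsilon>0$. For $n$ large enough, $V_n(\tau/n)>0$ for all $\tau\geq\tau_*+\varepsilon$. For each $\tau>\tau_*$,
\[
\lim_{n\rightarrow\infty}\tfrac1n\log V_n(\tau/n)=\Phi_\tau(p_\tau).
\]
\end{proposition}

\begin{proof}
Fix $\tau_1>\tau_*$, and take the contour of Lemma \ref{contour} for $\tau_1$. Let $(\tau,n)\rightarrow(\tau_1,\infty)$. By Section \ref{hermite}, the functions
\[
\Phi_{\tau,n}=\tfrac1n\log H_n(\tau g)-\log(p\psi^8)
\]
converge to $\Phi_{\tau_1}$ uniformly on a complex neighbourhood of $p_{\tau_1}$. They are real on the real axis. Hence they have real critical points $p_{\tau,n}\rightarrow p_{\tau_1}$, at which the second derivatives converge to a positive number.

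Translate the vertical part of the contour so that it passes through $p_{\tau,n}$. Since $\varphi(p_{\tau_1})>0$, Laplace's method shows that this part contributes
\[
(c+o(1))\,n^{-1/2}\exp\big(n\Phi_{\tau,n}(p_{\tau,n})\big),\qquad c>0,
\]
to \eqref{integral}. By \eqref{upper}, the rest of the contour contributes exponentially less. This proves the limit formula. It also proves positivity for all large $n$ and all $\tau$ in a neighbourhood of $\tau_1$.

The same argument applies at $\tau_1=\infty$, in the variable $x=\tau p$. The function $\Phi_\tau-\log\tau$ then converges to $h(x)-\log x$. By \eqref{hprime}, this limit has a non-degenerate minimum on the positive axis at $x=\frac12$. The circle $|x|=\frac12$ serves as the contour, because the integral formula shows that $\Re h$ has a strict maximum on it at $x=\frac12$. We conclude by the compactness of $[\tau_*+\varepsilon,\infty]$.
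\end{proof}

In particular, $\limsup nC_n\leq\tau_*$.

\subsection{The lower bound}
Let $f(\tau)=\Phi_\tau(p_\tau)$ for $\tau>\tau_*$. With all partial derivatives taken at $p_\tau$,
\[
\frac{df}{d\tau}=\partial_\tau\Phi,\qquad\frac{d^2f}{d\tau^2}=\partial_\tau^2\Phi-\frac{(\partial_\tau\partial_p\Phi)^2}{\partial_p^2\Phi}.
\]
Let $\tau\rightarrow\tau_*$. By Lemma \ref{unique} and Proposition \ref{barrier}(1), the positive number $\partial_p^2\Phi$ tends to $0$. By \eqref{hprime} and Lemma \ref{imag}, the limit of $\partial_\tau\partial_p\Phi$ is positive. Hence,
\begin{equation}\label{blowup}
\frac{df}{d\tau}\ \text{ stays bounded},\qquad\frac{d^2f}{d\tau^2}\rightarrow-\infty.
\end{equation}

Suppose that $nC_n\leq s_0^2$ for infinitely many $n$, where $0<s_0<\sqrt{\tau_*}$. For such $n$, take a very general $X$ and a K\"ahler class $\omega$ with $q(\omega)=1/n$. By Theorem \ref{AH}, the class $\zeta+s_0\pi^*\omega$ is nef. Intersection numbers of nef classes are non-negative. Therefore,
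\[
V_n(s^2/n)=\int_{\p(\Omega_X)}\big((\zeta+s_0\pi^*\omega)+(s-s_0)\pi^*\omega\big)^{4n-1}
\]
is a polynomial in $s-s_0$ with non-negative coefficients. Its logarithm is thus a convex function of $\log(s-s_0)$.

By Proposition \ref{asymptotics}, the function $f(s^2)$ is then convex in $\log(s-s_0)$ for $s>\sqrt{\tau_*}$. This contradicts \eqref{blowup}. Hence $\liminf nC_n\geq\tau_*$, and Theorem \ref{main} is proved. \qed

\begin{thebibliography}{CMZ}

\bibitem[AH]{AH} F.~Anella and A.~H\"oring, \emph{Twisted cotangent bundles of Hyperk\"ahler manifolds}, with an appendix by S.~Diverio, arXiv:1906.11528.

\bibitem[BS]{BS} T.~Beckmann and J.~Song, \emph{Second Chern class and Fujiki constants of hyperk\"ahler manifolds}, arXiv:2201.07767.

\bibitem[CMZ]{CMZ} D.~Chen, M.~M\"oller and D.~Zagier, \emph{Quasimodularity and large genus limits of Siegel--Veech constants}, J. Amer. Math. Soc. \textbf{31} (2018), 1059--1163.

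\bibitem[COT]{COT} Y.~Cao, G.~Oberdieck and Y.~Toda, \emph{Gopakumar--Vafa type invariants of holomorphic symplectic 4-folds}, Comm. Math. Phys. \textbf{405} (2024).

\bibitem[DZ]{DZ} B.~Dubrovin and Y.~Zhang, \emph{Virasoro symmetries of the extended Toda hierarchy}, Comm. Math. Phys. \textbf{250} (2004), 161--193.

\bibitem[EGL]{EGL} G.~Ellingsrud, L.~G\"ottsche and M.~Lehn, \emph{On the cobordism class of the Hilbert scheme of a surface}, J. Algebraic Geom. \textbf{10} (2001), 81--100.

\bibitem[GO]{GO} F.~Gounelas and J.~C.~Ottem, \emph{Remarks on the positivity of the cotangent bundle of a K3 surface}, arXiv:1806.09598.

\bibitem[KKN]{KKN} V.~Kazakov, I.~Kostov and N.~Nekrasov, \emph{D-particles, matrix integrals and KP hierarchy}, Nuclear Phys. B \textbf{557} (1999), 413--442.

\bibitem[Kr]{Kr} M.~G.~Krein, \emph{Continuous analogues of propositions on polynomials orthogonal on the unit circle}, Dokl. Akad. Nauk SSSR \textbf{105} (1955), 637--640.

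\bibitem[MN]{MN} A.~Marshakov and N.~Nekrasov, \emph{Extended Seiberg--Witten theory and integrable hierarchy}, J. High Energy Phys. (2007), no.~1, 104.

\bibitem[Nes]{Nes} D.~Nesterov, \emph{On the Hilbert--Chow crepant resolution conjecture}, arXiv:2601.03036.

\bibitem[NO]{NO} N.~Nekrasov and A.~Okounkov, \emph{Seiberg--Witten theory and random partitions}, in: The unity of mathematics, Progr. Math. \textbf{244}, Birkh\"auser, 2006, 525--596.

\bibitem[OP]{OP} A.~Okounkov and R.~Pandharipande, \emph{Gromov--Witten theory, Hurwitz theory, and completed cycles}, Ann. of Math. \textbf{163} (2006), 517--560.

\bibitem[OSV]{OSV} G.~Oberdieck, J.~Song and C.~Voisin, \emph{Hilbert schemes of K3 surfaces, generalized Kummer, and cobordism classes of hyper-K\"ahler manifolds}, arXiv:2110.02211.

\end{thebibliography}

\end{document}
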